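\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bM}{\mathbf{M}}

\begin{document}

\title[Resonances and embedded bound states]{A short proof that resonances can be turned into embedded bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Schr\"odinger operator on the full line, Rybkin showed that a binary Darboux transformation converts finitely many resonances into eigenvalues embedded in the continuous spectrum. We give a short proof of this theorem under the original hypotheses. The Cauchy--Schwarz inequality and the Poisson formula identify the seed solutions. The transformation itself is handled by the Leibniz rule and the derivative of an inverse matrix. We use no residues, Green's functions, high energy asymptotics, or induction on the number of eigenvalues.
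\end{abstract}

\maketitle

\section{Introduction}

This note deals with the full line Schr\"odinger operator $\LL_q=-\partial_x^2+q(x)$ and its \emph{embedded bound states}, the positive eigenvalues that lie in the continuous spectrum. Short-range potentials have none, but potentials of Wigner--von Neumann type, which behave like $(A/x)\sin 2\omega x$ at infinity, may have some. The related solutions of the Korteweg--de Vries equation are called \emph{positons}, and Matveev \cite{Mat} asked whether they can be nonsingular. Rybkin found one such solution in \cite{Ryb21} and treated any finite number of eigenvalues in \cite{Ryb}.

The construction rests on the main theorem of that paper, \cite[Theorem 3.1]{Ryb}, which is Theorem \ref{main} below. Suppose that at each of the energies $\omega_1^2,\dots,\omega_N^2$ there is a solution square integrable at $-\infty$. The theorem expresses these solutions through scattering quantities at $+\infty$. From their Gram matrix it then builds a potential for which every $\omega_n^2$ is an embedded eigenvalue.

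The proof in \cite{Ryb} begins with Sturm oscillation and the spectral meaning of the Dirichlet and Neumann m-functions. It then makes an ansatz for two new Weyl solutions, fixes it by residue conditions, finds the eigenvalues as poles of the diagonal Green's function, and recovers the potential from high energy asymptotics. The check that the ansatz solves the new equation is still needed after all this, and is left there as routine.

Our point is that this check, suitably arranged, takes two lines and makes the residues, the Green's function and the high energy asymptotics unnecessary. The proof consists of three observations.
\begin{itemize}
\item The square integrable solution and the scattering solution are annihilated by the same boundary limit, so they are proportional (Lemma \ref{reflection}).
\item One scalar identity, valid for arbitrary coefficients of the ansatz, produces both the eigenfunctions and the other solutions of the new equation (Lemma \ref{gauge}).
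\item Products of the new eigenfunctions are exact derivatives.
\end{itemize}
We also obtain two facts not stated in \cite[Theorem 3.1]{Ryb}: the new operator is selfadjoint, and the eigenfunctions have norm one. The algebra has classical roots, which we discuss after the proof.

Our notation follows \cite{Ryb}. Boldface letters are matrices, and $\mathbf{x}=(x_n)$ is a row. A prime is the derivative in $x$, and $W(f,g)=fg'-f'g$. We write $L^2=L^2(\mathbb{R})$, and $f\in L^2(\pm\infty)$ if $f$ is square integrable near $\pm\infty$.

Section \ref{framework} sets up the problem and contains the two lemmas. Section \ref{inserting} states and proves the theorem.

\section{Framework and main ingredients}\label{framework}

The standing assumptions are those of \cite{Ryb}.

\begin{hypothesis}\label{hyp}
The potential $q$ is real and locally integrable, and
\begin{enumerate}
\item $\LL_q$ is bounded below;
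\item for a.e. real $k$, the equation $\LL_qu=k^2u$ has a right Jost solution, that is, a solution $\psi(x,k)$ with
\begin{equation}\label{jost}
\psi(x,k)=\mathrm{e}^{\ii kx}+o(1),\quad \psi'(x,k)=\ii k\mathrm{e}^{\ii kx}+o(1),\quad x\to+\infty .
\end{equation}
\end{enumerate}
\end{hypothesis}

\subsection{Weyl solution}\label{weyl}

We list the textbook facts that we use; see \cite[Chapter 9]{Teschl}. A real locally integrable potential is \emph{limit point} at $\pm\infty$ if at some energy $\lambda\in\mathbb{C}$, and then at every energy, some solution is not in $L^2(\pm\infty)$. If this holds at both ends, the operator is selfadjoint on its maximal domain, so every nontrivial $L^2$ solution is an eigenfunction. A semibounded $\LL_q$ is limit point at both ends \cite{Hartman}.

Solutions $f_\lambda,f_\mu$ at energies $\lambda,\mu$ obey $W(f_\lambda,f_\mu)'=(\lambda-\mu)f_\lambda f_\mu$. If both are in $L^2(-\infty)$, their Wronskian vanishes at $-\infty$ by the limit point property, and so
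\begin{equation}\label{green}
W(f_\lambda,f_\mu)(x)=(\lambda-\mu)\int_{-\infty}^xf_\lambda f_\mu .
\end{equation}
For $\lambda\in\mathbb{C}^+$ let $\Psi(x,\lambda)$ be the \emph{left Weyl solution}, the $L^2(-\infty)$ solution with $\Psi(0,\lambda)=1$. The function $m(\lambda)=-\Psi'(0,\lambda)$ is analytic in $\mathbb{C}^+$ and has finite boundary values a.e. Formula (\ref{green}) for $\Psi$ and $\overline\Psi$ reads
\begin{equation}\label{imm}
\operatorname{Im}m(\lambda)=\operatorname{Im}\lambda\int_{-\infty}^0|\Psi|^2>0 .
\end{equation}

To justify the word ``embedded'' we need one more standard fact. A nontrivial solution $v$ is \emph{subordinate} at $+\infty$ if $\int_0^x|v|^2=o\left(\int_0^x|v_1|^2\right)$ as $x\to+\infty$ for every independent solution $v_1$ at the same energy. If a potential is limit point at both ends and has no such solution at a.e. positive energy, then the absolutely continuous spectrum contains $[0,\infty)$ \cite{GP,Gilbert}. Note that if a Jost solution exists at $k>0$, then
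\[
x^{-1}\int_0^x|a\psi+b\overline\psi|^2\to|a|^2+|b|^2,
\]
so no nontrivial solution at the energy $k^2$ is subordinate or square integrable at $+\infty$.

\subsection{Reflection coefficient}

By (\ref{jost}), $W(\overline\psi,\psi)=2\ii k$. For a.e. $k>0$ the \emph{right reflection coefficient} $R(k)$ is defined by requiring
\[
\varphi(x,k):=\overline{\psi(x,k)}+R(k)\psi(x,k)
\]
to be a multiple of $\Psi(x,k^2+\ii0)$. In other words,
\begin{equation}\label{R}
\varphi'(0,k)+m(k^2+\ii0)\,\varphi(0,k)=0 .
\end{equation}
This determines $R(k)$, since $\operatorname{Im}(\psi'/\psi)=k/|\psi|^2>0$. Changing $k$ to $-k$ conjugates $\psi$ and $R$, so we only consider positive momenta.

Of the continuity of $\psi$ and $R$ at a point $\omega$ we use only the following: both are defined at $\omega$, and $R(k)\to R(\omega)$ and $\psi(x,k)\to\psi(x,\omega)$ for each $x$ as $k\to\omega$ along the real line, off a null set. Then $\psi'(0,k)\to\psi'(0,\omega)$ too. Indeed, write $\psi(x,k)=\psi(0,k)c(x,k^2)+\psi'(0,k)s(x,k^2)$ with the usual fundamental solutions $c,s$, and take $x$ with $s(x,\omega^2)\neq0$.

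\begin{lemma}[on full reflection]\label{reflection}
Let $\psi$ and $R$ be continuous at $\omega>0$, and let $\LL_qu=\omega^2u$ have a nontrivial solution $u\in L^2(-\infty)$. Then $|R(\omega)|=1$, and
\begin{equation}\label{phi}
2\operatorname{Re}\left[R(\omega)^{1/2}\psi(x,\omega)\right]=R(\omega)^{-1/2}\varphi(x,\omega)
\end{equation}
is a nontrivial $L^2(-\infty)$ solution.
\end{lemma}

\begin{proof}
We may take $u$ real. For a differentiable function $v$ put
\[
F_v(\lambda)=\frac{v'(0)+m(\lambda)v(0)}{m(\lambda)+\ii},\qquad\lambda\in\mathbb{C}^+ .
\]
Since $|m+\ii|\geq\max\{1,|m|\}$, this function is analytic and $|F_v|\leq|v(0)|+|v'(0)|$. The solutions of $\LL_qv=\omega^2v$ with $F_v(\omega^2+\ii\varepsilon)\to0$ as $\varepsilon\to+0$ form a linear space. Its dimension is at most one, because $F_v\equiv1$ when $v(0)=1$, $v'(0)=\ii$. We show that it contains both $u$ and $\varphi(\cdot,\omega)$.

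At $\lambda=\omega^2+\ii\varepsilon$ the numerator of $F_u$ is $W(\Psi,u)(0)=\ii\varepsilon\int_{-\infty}^0\Psi u$. By the Cauchy--Schwarz inequality and (\ref{imm}),
\[
|F_u(\omega^2+\ii\varepsilon)|^2\leq\frac{\varepsilon\operatorname{Im}m}{|m+\ii|^2}\int_{-\infty}^0u^2\leq\varepsilon\int_{-\infty}^0u^2\to0 .
\]
Now let $v=\varphi(\cdot,\omega)$. By (\ref{R}), $F_{\varphi(\cdot,k)}(k^2+\ii0)=0$ for a.e. $k>0$, whence
\[
|F_v(k^2+\ii0)|\leq|\varphi(0,\omega)-\varphi(0,k)|+|\varphi'(0,\omega)-\varphi'(0,k)|\to0,\qquad k\to\omega .
\]
A bounded analytic function in $\mathbb{C}^+$ is the Poisson integral of its boundary values, so $F_v(\omega^2+\ii\varepsilon)\to0$ as well.

Thus $\varphi(\cdot,\omega)$ is a multiple of $u$. It is nonzero because $\psi$ and $\overline\psi$ are independent. As $u$ is real, $0=W(\varphi,\overline\varphi)=2\ii\omega\left(1-|R(\omega)|^2\right)$. Hence $|R(\omega)|=1$, which gives (\ref{phi}).
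\end{proof}

\subsection{Gauge transformation}

In the next lemma the coefficients $y_n$ are arbitrary, and $\lambda$ may be one of the $\omega_n^2$. This freedom lets us use it twice.

\begin{lemma}[on gauge transformation]\label{gauge}
Let $\LL_qu=\lambda u$ and $\LL_qf_n=\omega_n^2f_n$, $1\le n\le N$, and let the functions $w_n$ satisfy
\begin{equation}\label{w}
w_n'=uf_n,\qquad(\lambda-\omega_n^2)w_n=W(u,f_n).
\end{equation}
For any functions $y_n$ with locally absolutely continuous derivatives put
\[
\widetilde q=q+2\sum_n(y_nf_n)',\qquad\widetilde u=u+\sum_ny_nw_n .
\]
Then
\begin{equation}\label{key}
(\LL_{\widetilde q}-\lambda)\widetilde u=\sum_nw_n\,(\LL_{\widetilde q}-\omega_n^2)y_n .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{w}), $w_n''=2uf_n'-(\lambda-\omega_n^2)w_n$, so the Leibniz rule gives
\[
(\LL_{\widetilde q}-\lambda)(y_nw_n)=w_n(\LL_{\widetilde q}-\omega_n^2)y_n-2(y_nf_n)'u .
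\]
Sum over $n$ and add $(\LL_{\widetilde q}-\lambda)u=(\widetilde q-q)u$.
\end{proof}

\section{Inserting embedded eigenvalues}\label{inserting}

\begin{theorem}[turning resonances into embedded eigenvalues, \cite{Ryb}]\label{main}
Let $q$ satisfy Hypothesis \ref{hyp}, and let $\omega_1,\dots,\omega_N$ be distinct positive numbers such that, for each $n$,
\begin{enumerate}
\item (resonance) $\LL_qu=\omega_n^2u$ has a nontrivial $L^2(-\infty)$ solution;
\item (continuity) $\psi(x,k)$ and $R(k)$ are continuous at $k=\omega_n$.
\end{enumerate}
Take any nonzero real $\alpha_1,\dots,\alpha_N$ and put\footnote{In \cite{Ryb}, $\mathbf{A}$ is displayed as a row but acts as this diagonal matrix, as the componentwise formulas there show. Another choice of the square root only changes the sign of $\phi_n$. The solution in condition (1) is automatically unique up to a factor, by the limit point property.}
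\[
\mathbf{A}=\operatorname{diag}(\alpha_n),\qquad\boldsymbol\Phi=(\phi_n),\qquad\phi_n(x)=2\operatorname{Re}\left[R(\omega_n)^{1/2}\psi(x,\omega_n)\right].
\]
Then
\begin{itemize}
\item every $\phi_n$ belongs to $L^2(-\infty)$;
\item the Gram matrix
\[
\mathbf{G}_+(x)=\mathbf{A}\left[\int_{-\infty}^x\boldsymbol\Phi(s)^T\boldsymbol\Phi(s)\,\mathrm{d}s\right]\mathbf{A}
\]
is finite and positive semi-definite;
\item for the potential
\[
q_{+N}(x)=q(x)-2\partial_x^2\log\det\left(\mathbf{I}+\mathbf{G}_+(x)\right),
\]
the operator $\LL_{q_{+N}}$ is selfadjoint, its absolutely continuous spectrum contains $[0,\infty)$, and every $\omega_n^2$ is an eigenvalue;
\item the system
\begin{equation}\label{system}
\by\left(\mathbf{I}+\mathbf{G}_+(x)\right)=-\boldsymbol\Phi(x)\mathbf{A}
\end{equation}
has a unique solution $\by=(y_n)$, whose entries are the corresponding eigenfunctions and are orthonormal in $L^2$.
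\end{itemize}
\end{theorem}

As in \cite{Ryb}, condition (2) includes that $\psi(\cdot,\omega_n)$ is itself a Jost solution. Remark \ref{weak} shows that the assertions of \cite[Theorem 3.1]{Ryb} hold even without this.

\begin{proof}
Lemma \ref{reflection} gives the first item, and the second follows. Put $\bff=(f_n)=(\alpha_n\phi_n)$ and $\bM=\mathbf{I}+\mathbf{G}_+\geq\mathbf{I}$, so that $\by=-\bff\bM^{-1}$ is the only solution of (\ref{system}). From $\bM'=\bff^T\bff$ we get
\begin{equation}\label{deriv}
(\log\det\bM)'=\operatorname{tr}(\bM^{-1}\bM')=-\by\bff^T,\qquad(\bM^{-1})'=-\by^T\by .
\end{equation}
The first formula says that $q_{+N}$ is the potential $\widetilde q$ of Lemma \ref{gauge}.

\emph{The equation.} Apply that lemma with $u=f_j$, $\lambda=\omega_j^2$, and
\[
w_n=M_{jn}=\delta_{jn}+\int_{-\infty}^xf_jf_n .
\]
Conditions (\ref{w}) hold by (\ref{green}), and (\ref{system}) says precisely that $\widetilde u=0$. So (\ref{key}) becomes $\sum_nM_{jn}(\LL_{q_{+N}}-\omega_n^2)y_n=0$ for all $j$. Since $\bM$ is invertible,
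\[
\LL_{q_{+N}}y_n=\omega_n^2y_n .
\]

\emph{Orthonormality.} The second formula in (\ref{deriv}) gives
\begin{equation}\label{gram}
\int_{-\infty}^x\by^T\by=\mathbf{I}-\bM(x)^{-1}.
\end{equation}
As $x\to+\infty$ we have $\phi_n(x)=2\cos\left(\omega_nx+\frac12\arg R(\omega_n)\right)+o(1)$, and the frequencies are distinct. Hence $x^{-1}\bM(x)\to2\mathbf{A}^2$ and $\bM(x)^{-1}\to0$. By (\ref{gram}), the $y_n$ are orthonormal in $L^2$.

\emph{The two ends.} It remains to prove selfadjointness and to locate the continuous spectrum. We now know that the right side of (\ref{key}) vanishes. So for any solution of $\LL_qu=\lambda u$ with $\lambda\notin\{\omega_n^2\}$, the function
\begin{equation}\label{transform}
\widetilde u=u+\by\bw^T,\qquad w_n=\frac{W(u,f_n)}{\lambda-\omega_n^2},
\end{equation}
solves $\LL_{q_{+N}}\widetilde u=\lambda\widetilde u$.

First take $u=\psi(\cdot,k)$. At $+\infty$ the rows $\bff,\bff',\bw,\bw'$ are bounded, so $\by=-\bff\bM^{-1}$ and $\by'=-\bff'\bM^{-1}+\bff\by^T\by$ tend to zero. Thus $\psi_{+N}:=\widetilde u$ is a Jost solution for $q_{+N}$, for a.e. $k>0$. In particular $q_{+N}$ is limit point at $+\infty$.

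Next take a real $\lambda$ and a real solution $u\notin L^2(-\infty)$. From $\bw'=u\bff$ and (\ref{deriv}),
\begin{equation}\label{square}
(\bw\bM^{-1}\bw^T)'=-2u\,\by\bw^T-(\by\bw^T)^2=u^2-\widetilde u^2 .
\end{equation}
Since $\bM^{-1}>0$,
\[
\int_x^0\widetilde u^2\geq\int_x^0u^2-(\bw\bM^{-1}\bw^T)(0)\to\infty,\qquad x\to-\infty ,
\]
so $q_{+N}$ is limit point at $-\infty$ too. By Subsection \ref{weyl}, $\LL_{q_{+N}}$ is selfadjoint, the $y_n$ are its eigenfunctions, and its absolutely continuous spectrum contains $[0,\infty)$.
\end{proof}

Some comments on earlier work are in order. The theorem and the form of the ansatz (\ref{transform}) are taken from \cite{Ryb}. The transformation goes back to Gelfand and Levitan \cite{GL} and is also known as the double commutation method \cite{Deift} and the Abraham--Moses transformation. The idea of showing that the defects $(\LL_{\widetilde q}-\omega_n^2)y_n$ solve a nonsingular homogeneous system is classical; see Kay and Moses \cite{KM}. Richard, Uchiyama and Umeda \cite{RUU} use it, by way of a matrix commutator, to embed $N$ eigenvalues for $q=0$ on the half-line. Lemma \ref{gauge} is a scalar form of that computation which also yields (\ref{transform}). For $N=1$, identity (\ref{square}) and its use for the limit point property are in Gesztesy and Teschl \cite{GT}. For matrix identities and orthogonality relations akin to (\ref{deriv}) and (\ref{gram}), see \cite{OS,Sakh}. The estimate of $F_u$ is an elementary case of the link between subordinate solutions and boundary values of $m$ \cite{GP}. It replaces \cite[Lemma 2.3]{Ryb}, while the Poisson formula supplies the passage from continuity along the real line to limits from $\mathbb{C}^+$.

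Given Lemma \ref{reflection}, one could also finish by the general theory of \cite{GT}. That theory proves more, namely a unitary equivalence. To do so it constructs a transformation operator, follows the boundary conditions, and inserts the eigenvalues one at a time. None of this is needed above.

The scattering relations from which the proof in \cite{Ryb} starts now come out as a consequence.

\begin{corollary}[norming constants]
The reflection coefficient of $q_{+N}$ is $R$, and
\[
\lim_{k\to\omega_n}(k-\omega_n)\psi_{+N}(x,k)=-\ii\alpha_nR(\omega_n)^{-1/2}y_n(x)
\]
along the real line. In particular, for every $N$ this residue has $L^2$ norm $|\alpha_n|$.
\end{corollary}

\begin{proof}
For $u=\Psi(\cdot,\lambda)$ the row $\bw$ is bounded at $-\infty$ by (\ref{green}), so $\widetilde\Psi\in L^2(-\infty)$. Hence $\widetilde\Psi'(0)+m_{+N}\widetilde\Psi(0)=0$, where $m_{+N}$ is the function $m$ for $q_{+N}$. Letting $\lambda\to k^2+\ii0$, we see that $\widetilde\varphi=\overline{\psi_{+N}}+R\psi_{+N}$ satisfies (\ref{R}) for $q_{+N}$. The limit follows from (\ref{transform}), since $W(\psi(\cdot,\omega_n),f_n)=-2\ii\omega_n\alpha_nR(\omega_n)^{-1/2}$ by (\ref{phi}).
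\end{proof}

\begin{remark}\label{weak}
Suppose that $\psi(\cdot,\omega_n)$ is only a limit of Jost solutions, not known to obey (\ref{jost}). Theorem \ref{main} then holds with ``orthogonal'', as stated in \cite{Ryb}, in place of ``orthonormal''.

Indeed, Lemma \ref{reflection}, the equations for $y_n$ and $\widetilde u$, and the argument at $-\infty$ are unchanged. The $\phi_n$ are linearly independent on every half-line, so $\bM>\mathbf{I}$, and (\ref{gram}) gives $0<\|y_n\|\leq1$. Consider those $k>0$, $k\notin\{\omega_n\}$, at which (\ref{jost}) holds. By (\ref{square}), $\int_0^x\widetilde u^2=O(x)$ as $x\to+\infty$ for each real solution $u$ at the energy $k^2$. Call $k$ exceptional if this integral is $o(x)$ for some such $u\neq0$.

There are at most $N$ exceptional values. Otherwise take $N+1$ of them, with solutions $u_0,\dots,u_N$ scaled so that $x^{-1}\int_0^xu_iu_j\to\delta_{ij}$, and with rows $\bw_0,\dots,\bw_N$ from (\ref{transform}). For each $x$ choose a real unit vector $(c_j)$ with $\sum c_j\bw_j(x)=0$. Identity (\ref{square}) needs only $\bw'=u\bff$, so it applies to $u=\sum c_ju_j$ and $\bw=\sum c_j\bw_j$. It gives the contradiction
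\[
o(x)=\sum_j\int_0^x\widetilde u_j^2\geq\int_0^x\widetilde u^2\geq\int_0^xu^2=x+o(x).
\]

At a nonexceptional $k$ the map $u\mapsto\widetilde u$ is injective, hence onto the solutions of the new equation. So for every nontrivial solution $v$ of that equation, $\int_0^x|v|^2$ is $O(x)$ but not $o(x)$, and $v$ is neither square integrable nor subordinate at $+\infty$. Subsection \ref{weyl} applies as before. Finally, the $y_n$ are orthogonal because they belong to distinct eigenvalues of a selfadjoint operator.
\end{remark}

\end{document}
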